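\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\MPC}{\ensuremath{\mathsf{MPC}}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\mathcal{T}^b}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}

\title{Massively Parallel Dynamic Programming on Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic programs on trees are especially hard to parallelize when their tables grow with the subtrees, as they do for minimum bisection. Bateni, Behnezhad, Derakhshan, Hajiaghayi, and Mirrokni proved that every such program that is \emph{linear-expressible} and \emph{splittable} can be run in $O(\log n)$ rounds of the Massively Parallel Computation (\MPC{}) model, on $m$ machines with $\Ot(n^{4/3}/m)$ space each.

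We give a short, self-contained proof of their theorem. The original algorithm decomposes the tree into machine-sized components and then computes a balanced schedule for merging them. We show that neither stage is needed: neighboring subtrees can pair off at random, starting from single vertices and with no regard to size. The analysis uses only Markov's inequality and the independence of the values of a random polynomial.
\end{abstract}

\section{Introduction}

Frameworks such as MapReduce make it routine to process inputs that no single machine can hold. They offer no obvious way, however, to run a dynamic program, in which each value waits for earlier ones. On a tree the difficulty has two sources. The tree may be deep, and the table of a subtree may be as large as the subtree itself, so that even one table must be spread over many machines.

\paragraph{Model.}
We use the \MPC{} model \cite{KSV,BKS} in the form adopted in \cite{BBDHM}. The input is a rooted tree $\T$ on the vertices $1,\dots,n$. Each vertex comes with the index of its parent and $\Ot(1)$ bits of data, where $\Ot$ hides factors polylogarithmic in $n$. There are $m$ machines, each initially holding $\Ot(n/m)$ vertices. In a round, each machine computes for polynomial time and then exchanges messages. Everything it stores, sends, or receives counts toward its space $s$, and the model requires $m\le s$. \emph{With high probability} means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

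\medskip
Bateni, Behnezhad, Derakhshan, Hajiaghayi, and Mirrokni \cite{BBDHM} overcame both difficulties for a general class of problems that includes minimum bisection and $k$-spanning tree. In this paper we prove their main theorem again, with the same bounds, from four short lemmas.

\subsection{Related Work}

Im, Moseley, and Sun \cite{IMS} developed \MPC{} methods for several classical dynamic programs, and \cite{BBDHM} gave a framework for trees. Later frameworks for trees are faster but need small tables. Gupta et al.\ \cite{Gupta} use $O(\log D)$ rounds on trees of diameter $D$, for tables of $O(1)$ words. Hajiaghayi, Knittel, Saleh, and Su \cite{HKSS} use $O(1)$ rounds of the stronger adaptive model, when the data of a contracted vertex is nearly linear in its degree. Giliberti, Hajiaghayi, and Yun \cite{GHY} recently handled the large tables of edge ranking by a compression specific to that problem. For general tables of linear size we know of no proof other than the one in \cite{BBDHM}.

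Our ingredients are all known, and the contribution is to show that they suffice. Merging two tables through all pairs of their blocks is the splitting technique of \cite{BBDHM}; such replication is also standard for MapReduce joins \cite{OR,ASSU}. Randomized tree contraction is due to Miller and Reif \cite{MR}. Merging adjacent clusters while keeping at most three boundary edges is the idea behind Frederickson's topology trees \cite{Fred}, and pairing by mutual random choice is the rendezvous rule analyzed in \cite{MSZ}. Hashing keys to machines is usual in MapReduce \cite{KSV} and is also done in \cite{BBDHM}. We use the polynomial hash functions of \cite{WC} and the moment method for limited independence (see \cite{SSS}). We prove what we need from each of these.

\subsection{Organization}

Section~\ref{sec:results} states the theorem and outlines the proof, and Section~\ref{sec:classes} recalls the class of problems. Section~\ref{sec:contraction} shows how to contract a tree. Section~\ref{sec:linear} shows how to carry the tables along, which proves the theorem. Section~\ref{sec:example} works out minimum bisection.

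\section{Main Results \& Techniques}\label{sec:results}

Informally, a problem is linear-expressible if each connected piece of the tree can be summarized by a table of nearly linear size. It is splittable if two adjacent tables can be merged by examining one block of each at a time. The following is Theorem~2 of \cite{BBDHM}.

\begin{theorem}[Main Result]\label{thm:main}
For every number $m$ of machines, every splittable linear-expressible problem can be solved in $O(\log n)$ rounds of \MPC{} with polynomial local computation, so that with high probability each machine uses space $\Ot(n^{4/3}/m)$.
\end{theorem}

Because the model requires $m\le s$, the range in question is $m=\Ot(n^{2/3})$. We do not need the assumption $m\ge n^{\delta}$ made in \cite{BBDHM}.

\paragraph{Proof sketch.}
Make the tree binary and let each vertex be a cluster. In each phase every cluster points along a random boundary edge. Two clusters that point at each other merge, provided the lower one has at most one child cluster. Boundaries then never exceed three edges, and $O(\log n)$ phases leave one cluster.

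At any moment all tables together have at most $k^3$ entries, where $k=\Ot(n^{1/3})$. Cut each table into blocks of $k^2$ entries, so that it has at most $k$ blocks. To merge two tables, we copy each entry at most $k$ times, process each pair of blocks, and combine at most $k^2$ results for each new entry. No task handles more than $O(k^2)$ items, and all tasks of a phase together handle $O(k^4)$. Hashing the tasks to the machines gives space $\Ot(k^4/m)$.

\paragraph{Comparison with the original proof.}
The proof in \cite{BBDHM} first runs a randomized contraction that must stop at $O(m)$ components of size $\Ot(n/m)$. This requires freezing large components, bounding the length of the chains that collapse in one iteration, and bounding the number of components that survive it. A second algorithm then partitions the tree of components recursively, using one kind of cut for balance and another to limit the borders. The tables are finally merged by undoing these cuts.

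The count above depends only on the \emph{total} length of the tables, so there is no reason to control the size of any cluster or the balance of any merge. Both algorithms can therefore be replaced by the one pairing rule, which is analyzed by a single expectation (Lemma~\ref{lem:contract}). In addition, the binary tree is given by an explicit formula, with no degree computation or random splitting of high-degree vertices. One moment estimate balances the load of every step.

\section{Dynamic Programming Classes}\label{sec:classes}

We recall the definitions of \cite[Section 3]{BBDHM}.

\begin{definition}[Binary Adaptability]
A \emph{binary extension} of $\T$ is a rooted binary tree $\Tb$, made of the vertices of $\T$ (with their data) and of auxiliary vertices, in which all ancestor relations of $\T$ still hold. A problem is \emph{binary adaptable} if it has a dynamic program that solves the instance $\T$ when run on any binary extension of $\T$.
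\end{definition}

A \emph{cluster} is a connected set of vertices of $\Tb$. Its \emph{boundary edges} are the edges that leave it. These are the \emph{upper edge} from its root to that root's parent, if there is one, and the \emph{lower edges}, which lead to subtrees hanging below it. The dynamic data of those subtrees is not known inside the cluster; they are its ``unknown leaves'' in \cite{BBDHM}. If disjoint clusters $A$ and $B$ are joined by an edge, we write $A+B$ for their union. The definitions below concern clusters with $O(1)$ lower edges.

\begin{definition}[Linear Expressibility]
A binary adaptable problem is \emph{linear-expressible} if the dynamic data of each vertex has size nearly linear in its subtree, and there are two polynomial-time algorithms as follows. The \emph{compressor} maps a cluster $T$ to a \emph{table} $\C(T)$ of size $\Ot(|T|)$. The \emph{merger} obtains the dynamic data of the root of $T$ from $\C(T)$ and the data of the unknown leaves. It also obtains $\C(A+B)$ from $\C(A)$ and $\C(B)$.
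\end{definition}

The whole tree has no unknown leaves. As in \cite[Section 6.2]{BBDHM}, its table $\C(\Tb)$ is identified with the dynamic data of the root and is the output, left distributed over the machines.

\section{Tree Contraction}\label{sec:contraction}

This section does not depend on the problem being solved. We first dispose of the machines, then make the tree binary, and then contract it.

\subsection{Load Balancing via Hashing}

We describe all algorithms in MapReduce style. A \emph{record} has $\Ot(1)$ bits and is addressed to a \emph{key} of $O(\log n)$ bits. Keys of different kinds are distinguished by a tag. In a \emph{step}, each key reads the records addressed to it, in sorted order, and sends out new ones. A record that has to wait is sent again to the same key. The \emph{load} of a key in a step is the number of records it receives and sends. Its computation must take time polynomial, and space nearly linear, in its load.

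\begin{lemma}\label{lem:hash}
Let $W\ge\max\{m,n/m\}$. Consider an algorithm that starts with each input vertex at its own key and runs for $O(\log n)$ steps, each with maximum load $O(W)$ and total load $O(mW)$. It can be run in $O(\log n)$ rounds of \MPC{}, with space $\Ot(W)$ per machine with high probability.
\end{lemma}

\begin{proof}
Increase $W$ by a constant factor, so that each load is at most $W$ and each total is at most $mW/2$. One machine takes a prime $p=n^{O(1)}$ larger than $m$ and than every key, draws a uniformly random polynomial $g$ of degree less than $t=\Theta(\log n)$ over $\mathbb{F}_p$, and sends both to all machines. This costs $\Ot(m)$ bits. Key $x$ is run on machine $g(x)\bmod m$. Delivering the input takes one round, and so does each step.

By interpolation, the values of $g$ at any $t$ distinct keys are independent and uniform. Hence any $r\le t$ distinct keys all land on a given machine with probability at most $(\lceil p/m\rceil/p)^r\le(2/m)^r$.

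Fix the algorithm's own coins, so that the loads are fixed and do not depend on $g$. Fix a step and a machine. Let $w(x)$ be the load of key $x$, and let $X$ be the sum of the loads on this machine. Then
\[
\E[X^t]\;\le\sum_{x_1,\dots,x_t} w(x_1)\cdots w(x_t)\,(2/m)^{|\{x_1,\dots,x_t\}|}\;\le\; t!\,W^t .
\]
For the second inequality, sum out $x_t,x_{t-1},\dots,x_1$ in turn. The choices of $x_i$ that repeat an earlier key contribute a factor of at most $(i-1)W$, and the other choices add at most $(2/m)\sum_x w(x)\le W$ to it. Markov's inequality gives $\Pr[X\ge 2tW]\le t!/(2t)^t\le2^{-t}$. A union bound over the machines and steps completes the proof.
\end{proof}

\subsection{Conversion to a Binary Tree}

We use the classical first-child, next-sibling encoding. Add an auxiliary vertex $u'$ for each non-root vertex $u$. If $v$ has children $u_1<\dots<u_d$ in $\T$, then in $\Tb$ the only child of $v$ is $u_1'$, and the children of $u_i'$ are $u_i$ and, for $i<d$, $u_{i+1}'$. This is a binary extension of $\T$ with $2n-1$ vertices.

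\begin{lemma}\label{lem:binary}
Every vertex of $\Tb$ can learn its children in $O(1)$ steps with maximum load $O(\sqrt n)$ and total load $O(n)$.
\end{lemma}

\begin{proof}
It suffices to find the first child and the next sibling of each vertex of $\T$. Let $b=\lceil\sqrt n\,\rceil$. Each vertex $u$ with parent $v$ sends its index to the key $(v,\lceil u/b\rceil)$. That key receives a group of at most $b$ siblings. It tells each member but the largest its next sibling, and sends the smallest and the largest to $v$. Now $v$ hears from at most $b$ groups. It tells the largest member of each group the smallest member of the next nonempty group, if any, and it takes the smallest index of all as its first child.
\end{proof}

\subsection{Contracting a Binary Tree}

We maintain a partition of $\Tb$ into clusters, beginning with single vertices. One \emph{phase} is as follows.

\begin{quote}
Each cluster that has a boundary edge picks one, uniformly and independently. If a cluster $A$ and a cluster $B$ below it pick the same edge, and $B$ has at most one lower edge, then they are replaced by $A+B$.
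\end{quote}

A cluster picks only one edge, so the merges of a phase are disjoint.

\begin{lemma}\label{lem:contract}
Every cluster always has at most two lower edges. After $O(\log n)$ phases, with high probability only one cluster remains.
\end{lemma}

\begin{proof}
A single vertex has at most two lower edges. In a merge, $A$ loses one lower edge and gains at most one from $B$. This proves the first claim.

Suppose that $x$ edges join different clusters at the start of a phase. Each is a lower edge of exactly one cluster, so at most $x/2$ clusters have two lower edges. The $x$ edges are also the upper edges of $x$ distinct clusters. Thus for at least $x/2$ of the edges, the cluster below has at most one lower edge. Such an edge is picked from both sides with probability at least $\frac13\cdot\frac12$, and then disappears. So at most $\frac{11}{12}x$ edges remain in expectation. After $R$ phases, the probability that any edge remains is at most $2n(11/12)^R$, which is at most $n^{-c}$ for a suitable $R=O(\log n)$.
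\end{proof}

To run a phase, name each edge by its lower endpoint, and represent each cluster by its \emph{header}, which lists its root, its size, and its boundary edges. A header has $O(\log n)$ bits and also serves as the name of the cluster. Each header is sent to the key of the edge it picks. That key receives at most two headers, applies the rule, and, if there is a merge, forms the header of $A+B$ from those of $A$ and $B$. Edge names never change, so no other cluster needs to be told. A phase thus takes $O(1)$ steps with maximum load $O(1)$ and total load $O(n)$.

\section{Solving Linear-Expressible Problems}\label{sec:linear}

\subsection{The Splittability Property}

The merger cannot be applied directly, since a table may not fit on a machine. The following property \cite[Definition 6.1]{BBDHM} takes its place.

\begin{definition}[Splittability]\label{def:split}
A linear-expressible problem is \emph{splittable} if each table $\C(T)$ is a vector of $\Ot(|T|)$ entries and there are polynomial-time algorithms $\Sub$ and $\U$ with the following property. Let $A$ and $B$ be adjacent disjoint clusters, and cut $\C(A)$ and $\C(B)$ arbitrarily into consecutive blocks $P_1,P_2,\dots$ and $Q_1,Q_2,\dots$. Then:
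\begin{enumerate}
\item $\Sub(P_i,Q_j)$ returns at most $|P_i|+|Q_j|$ elements, each of which \emph{affects} at most one entry of $\C(A+B)$.
\item $\U$ computes any entry of $\C(A+B)$, in linear space, from the elements that affect it, collected over all pairs $(i,j)$.
\end{enumerate}
\end{definition}

We read this definition with the conventions that the original proof uses in its merging stage and its space analysis \cite[Section 6.2]{BBDHM}. Entries and elements have $\Ot(1)$ bits and are labeled by the position they occupy or affect. A call to $\Sub$ runs in nearly linear space and returns at most one element for each position. The length of a table is determined by the size of its cluster: after padding with blanks, $\C(T)$ has $\lambda|T|$ entries for a fixed $\lambda=\Ot(1)$.

\subsection{Solving Splittable Linear-Expressible Problems}

Let $k$ be the least integer with
\[
k^3\ge 2\lambda n \qquad\text{and}\qquad k^2\ge m .
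\]
Then $k=\Ot(n^{1/3})$, and the tables of any family of disjoint clusters have at most $k^3$ entries in all. Cut every table into consecutive blocks of $k^2$ entries, the last possibly shorter. Each table has at most $k$ blocks. We say that $\C(T)$ is \emph{stored} if, for every $a$, its $a$-th entry is at the key $(T,a)$.

\begin{lemma}\label{lem:merge}
If the tables of all clusters are stored before a phase, then the tables of all clusters after the phase can be stored in $O(1)$ steps with maximum load $O(k^2)$ and total load $O(k^4)$.
\end{lemma}

\begin{proof}
Do the following simultaneously for every merge $T=A+B$ of the phase. Let $P_i$ and $Q_j$ denote the blocks of $\C(A)$ and $\C(B)$.
\begin{enumerate}
\item \emph{Notify.} The key of the contracted edge holds the headers $(A,B)$. It sends them to one intermediate key for each block of $\C(A)$, $\C(B)$, and $\C(T)$, at most $3k$ keys in all. Each of these forwards them to the at most $k^2$ entry keys of its block.
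\item \emph{Copy.} Each entry of $P_i$ is sent to the key $(A,B,i,j)$ for every block $Q_j$, and each entry of $Q_j$ is sent to $(A,B,i,j)$ for every block $P_i$. This makes at most $k$ copies of an entry. The originals are deleted.
\item \emph{Apply $\Sub$.} The key $(A,B,i,j)$ has received $P_i$ and $Q_j$, at most $2k^2$ entries. It computes the at most $2k^2$ elements of $\Sub(P_i,Q_j)$, and sends each element that affects a position $a$ to the key $(T,a)$.
\item \emph{Apply $\U$.} The key $(T,a)$ holds its notification and all the elements that affect position $a$, at most one from each of the at most $k^2$ pairs $(i,j)$. It runs $\U$ on them and keeps the result.
\end{enumerate}
By Definition~\ref{def:split}, $\C(T)$ is now stored. The tables of clusters that do not merge stay where they are.

The counts above show that each load is $O(k^2)$. Over all merges together there are at most $k^3$ old entries and $k^3$ new ones. Hence there are $O(k^3)$ notifications and waiting records, at most $k^4$ copies, and no more elements than copies.
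\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build $\Tb$ by Lemma~\ref{lem:binary}. Each vertex of $\Tb$ forms its header, runs the compressor on itself, and stores the $\lambda$ entries of its table. Now run the $O(\log n)$ phases of Lemma~\ref{lem:contract}, following each with Lemma~\ref{lem:merge}. Every cluster has at most two lower edges, so all the tables involved are defined. With high probability the only cluster left is $\Tb$, and the output $\C(\Tb)$ is stored.

There are $O(\log n)$ steps, each with maximum load $O(k^2)$ and total load $O(k^4)$. Put $W=k^4/m$. Then $W\ge k^2\ge m$ and $W\ge n/m$, so Lemma~\ref{lem:hash} applies. It gives $O(\log n)$ rounds and, with high probability, space $\Ot(k^4/m)=\Ot(n^{4/3}/m)$ per machine. Every local computation takes polynomial time.
\end{proof}

\section{A Concrete Example: Minimum Bisection on Trees}\label{sec:example}

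We check Definition~\ref{def:split} and its conventions on the main example of \cite{BBDHM}, using essentially their dynamic program. The task is to color half the vertices of an edge-weighted tree blue and the rest red, minimizing the weight of the edges whose ends differ in color. Move the weight of the edge above $u$ to the edge $u'u$ of $\Tb$, and require every auxiliary vertex to have the color of its parent. This preserves the colorings and their costs.

For a cluster $T$, let $\sigma$ prescribe, for each boundary edge, the color of its upper endpoint. Consider the colorings that agree with $\sigma$ and in which exactly $\beta$ original vertices of $T$ are blue. Let $D_T(\beta,\sigma)$ be the least cost that such a coloring pays on the edges whose lower endpoint is in $T$, or $\infty$ if there is no such coloring. For $0\le\beta<2|T|$, entry $\beta$ of $\C(T)$ lists these $O(1)$ values, one for each $\sigma$. If $B$ hangs below $A$ by the edge $e$, then
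\[
D_{A+B}(\beta,\sigma)=\min_{\beta_1+\beta_2=\beta}\ \min_{z\in\{\mathrm{red},\,\mathrm{blue}\}}\bigl(D_A(\beta_1,\sigma^z)+D_B(\beta_2,\sigma^z)\bigr),
\]
where $\sigma^z$ extends $\sigma$ by giving $e$ the color $z$, and each cluster reads only its own boundary edges.

The algorithm $\Sub(P_i,Q_j)$ restricts this minimum to positions $\beta_1$ in $P_i$ and $\beta_2$ in $Q_j$. It returns one element for each of the $|P_i|+|Q_j|-1$ possible sums. The algorithm $\U$ takes coordinatewise minima, returning $\infty$ on empty input. The answer is entry $n/2$ of $\C(\Tb)$.

\begin{corollary}[\cite{BBDHM}]
The weight of a minimum bisection of a tree can be computed in $O(\log n)$ rounds of \MPC{} on $m$ machines, with space $\Ot(n^{4/3}/m)$ per machine with high probability.
\end{corollary}

\paragraph{Extensions.}
If all tables have $\Ot(1)$ bits, a table can travel with its header, and the key of a contracted edge can call the merger directly. Every step then has maximum load $O(\sqrt n)$ and total load $O(n)$. For $m=\Ot(\sqrt n)$, Lemma~\ref{lem:hash} with $W=n/m+\sqrt n+m$ gives $O(\log n)$ rounds and space $\Ot(n/m)$. These are the round and space bounds of \cite[Theorem 1]{BBDHM} for $(\mathrm{poly}\log)$-expressible problems.

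\end{document}
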